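\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\VG}{\mathit{VG}}
\newcommand{\EVG}{\mathit{EVG}}
\newcommand{\Oe}{O_\epsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prb}{Problem}

\title{\MakeUppercase{Planar Visibility: Covering Without a Sweep}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gudmundsson and Morin (2010) showed that, among disjoint line segments in
the plane, the region that sees any one segment is the union of a small
family of triangles. Each family can be computed in output-sensitive time,
and the number of triangles from all the families that contain a point is
a $2$-approximation to the number of segments it sees. Their data
structures for visibility testing and counting rest on this theorem.

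We give a simpler proof. Cut the visibility polygon of every endpoint into
triangles, and label each triangle with the segment that its points see
immediately to the left of that endpoint. The triangles labelled $s$ cover
the region that sees $s$, the factor $2$ is the number of endpoints of a
segment, and the algorithm is a traversal of a binary forest. The proof
needs no general position assumption.
\end{abstract}

\section{Introduction}

Let $S$ consist of $n$ closed line segments: the four sides of a rectangle
$B$, and pairwise disjoint segments in the interior of $B$. All points
considered lie in $B$. Points $p$ and $q$ \emph{see} each other if no
member of $S$ meets the open segment $pq$, and $p$ sees $s\in S$ if it sees
some point of $s$. We write $V_S(s)$ for the set of points that see $s$, and
$m_p$ for the number of segments that $p$ sees. Two query problems arise.

\begin{prb}[Visibility testing]
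Preprocess $S$ and $s\in S$ so as to decide whether a query point lies in
$V_S(s)$.
\end{prb}

\begin{prb}[Visibility counting]
Preprocess $S$ so as to estimate $m_p$ for a query point $p$.
\end{prb}

The boundary of $V_S(s)$ may have $\Omega(n^4)$ vertices \cite{so86}, so it
is expensive to store. Gudmundsson and Morin \cite{gm10} solve both problems
by storing overlapping triangles instead. This paper reproves their
covering theorem and the data structures that follow from it.

\subsection{Visibility Graphs and Extended Visibility Graphs}

The \emph{visibility graph} $\VG(S)$ joins two endpoints if they see each
other or belong to the same segment. To obtain the \emph{extended visibility
graph} $\EVG(S)$, prolong each edge beyond each of its ends until it next
meets a segment, and add these prolongations as edges. A prolongation is
omitted if it would leave $B$ or run along an existing edge.

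Let $m$ be the number of edges of $\VG(S)$, and let $m_s$ be the number of
edges of $\EVG(S)$ that touch $s$. Then $n\le m=O(n^2)$ and
$\sum_s m_s=O(m)$. In \cite{gm10} the segments themselves are not counted
as edges; Appendix~\ref{app} shows that this affects only constant factors.
As in \cite{gm10}, we use the algorithm of Ghosh and Mount \cite{gm91} to
obtain $\EVG(S)$ in $O(n\log n+m)$ time, and we write $\Oe(f)$ for
$O(fn^\epsilon)$, where $\epsilon>0$ is an arbitrarily small constant.

\subsection{Previous Work}

Suri and O'Rourke \cite{so86} cover $V_S(s)$ with $O(n^2)$ triangles by
rotating a line about each endpoint. Fischer et al.\ \cite{f08} approximate
$m_p$ up to an additive error by cuttings and by sampling.

Gudmundsson and Morin \cite{gm10} define their covering as the output of an
algorithm. A viewpoint slides along $s$, its visibility polygon is
maintained through three kinds of update, and certain ``active'' edges of
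the polygon sweep out the triangles. The factor $2$ comes from constructing
a two-to-one map from triangles to segments. For output-sensitive
construction they predict four kinds of event, using range searching and
randomized optimization, and schedule them in a priority queue.

For counting alone a simpler route is known. Alipour and Zarei \cite{az11}
showed that the number of visible endpoints is a $2$-approximation to $m_p$,
so it suffices to triangulate the visibility polygons of the endpoints; see
the account in \cite{agj16}. That count does not tell which segments are
visible, and later work still cites \cite{gm10} for the covering of $V_S(s)$
\cite{a21}.

Our proof joins these ideas. The triangles are essentially those of
\cite{so86,gm10}. A remark in \cite{gm10} notes that the triangles mapped to
one endpoint do not overlap, and we build this property into the definition.
Charging to visible endpoints is the idea of \cite{az11}, and for
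Corollary~\ref{cor:relative} taken alone our argument amounts to theirs. Our
forest resembles the funnel trees of \cite{gm91} and is explored by reverse
search \cite{af96}. The dual picture that bounds its size is familiar from
the visibility complex \cite{pv96}. Finding edges by triangle queries, with
a doubling guess for their number, is from \cite{gm10}.

\subsection{New Results}

Our contribution is a new proof of the following theorem, which collects
Lemmas 1--3 of \cite{gm10}. A triangle may be degenerate and may omit part
of its boundary.

\begin{thm}[Gudmundsson and Morin]\label{thm:main}
There are families of triangles $C_S(s)$, for $s\in S$, with the following
properties.
\begin{enumerate}
\item The union of $C_S(s)$ is $V_S(s)$, and $|C_S(s)|=O(m_s)$.
\item Computing $C_S(s)$ takes $O(m_s)$ time from $\EVG(S)$, and
      $\Oe(n+(m_sn)^{2/3})$ time from $S$ alone.
\item Let $C(S)$ be the multiset union of the families. A point $p$ on no
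      segment lies in at least $m_p$ and at most $2m_p$ members of $C(S)$.
\end{enumerate}
\end{thm}

We define the families by a labelling rule. The covering property and
Part~3 then take a paragraph each and do not refer to any algorithm. The
algorithm maintains no visibility polygon and has no events to predict or
schedule. It uses ordinary ray shooting in place of randomized optimization.

Section~\ref{sec:cover} proves Theorem~\ref{thm:main},
Section~\ref{sec:apps} derives the data structures, and
Section~\ref{sec:end} concludes.

\section{Covering $V_S(s)$}\label{sec:cover}

Directions are measured counterclockwise. Call a ray from a point $x$
\emph{plain} if, after leaving $x$, it has a first point on a segment and
that point is not an endpoint. A plain ray crosses that segment
transversally, so all nearby rays from $x$ are plain and stop on the same
segment.

\paragraph{Cells.}
The \emph{spokes} of an endpoint $v$ are the edges of $\EVG(S)$ at $v$, each
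directed from $v$ to its \emph{tip}. They come in opposite pairs unless $v$
is a corner of $B$. The rays into $B$ between two consecutive spokes are
plain. They therefore all stop on one segment and sweep out a triangle with
apex $v$. We call that segment the \emph{base} of the triangle, and the spoke
on its clockwise side its \emph{first spoke}.

The \emph{cells} of $v$ are its spokes, without the point $v$, and its
triangles, without their two sides through $v$. They partition the set of
points $p\ne v$ that see $v$ or lie on a segment with endpoint $v$. We say
that these points \emph{reach} $v$.

\paragraph{Labels.}
Let $h(x,\theta)$ be the segment that $x$ sees immediately to the left of
direction $\theta$, that is, in direction $\theta+\eta$ for all small
$\eta>0$. (It has a dummy value if these rays leave $B$ at once.)
Equivalently, walk from $x$ in direction $\theta$, ignore segments containing
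$x$, and take the first segment met that has a point strictly left of the
line of travel. There is no tie at a corner, since $x\in B$.

Suppose that $p$ reaches $v$, and let $\theta$ be the direction from $p$ to
$v$. The walk from $p$ does not stop before $v$, so
\begin{equation}\label{eq:label}
h(p,\theta)=
\begin{cases}
t & \text{if a segment $t$ with endpoint $v$ extends strictly left of
      $\overrightarrow{pv}$,}\\
h(v,\theta) & \text{otherwise.}
\end{cases}
\end{equation}
See Figure~\ref{fig}. This value is constant as $p$ ranges over a cell of
$v$. On a spoke, $\theta$ is fixed. On a triangle, the line $pv$ never
contains a spoke of $v$, so neither the case that applies nor $h(v,\theta)$
can change. We call this value the \emph{label} of the cell.

Let $\bar s$ be the set of points on the line of $s$ that see $s$; this is
$s$ together with its prolongations. Define
\[
   C_S(s)=\{\text{cells with label $s$}\}\cup\{\bar s\}.
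\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \shift/\side in {0/-1,5.5/1}{
 \begin{scope}[xshift=\shift cm]
  \fill[gray!25] (0,1.5)--(-0.76,-0.4)--(0.76,-0.4)--cycle;
  \draw[dashed] (-0.76,-0.4)--(0.48,2.7) (0.76,-0.4)--(-0.48,2.7);
  \draw[very thick] (-1.4,-0.4)--(1.4,-0.4);
  \draw[very thick] (-1.4,2.7)--(1.4,2.7) node[right]{$s$};
  \draw[very thick] (0,1.5)--(1.3*\side,1.8) node[above]{$t$};
  \fill (0,1.5) circle (1.6pt);
  \node at (-0.3*\side,1.5) {$v$};
  \fill (0,0) circle (1.6pt) node[right]{$p$};
  \draw[->] (0,0)--(0,0.8);
 \end{scope}}
\node at (0,-0.9) {(a) label $t$};
\node at (5.5,-0.9) {(b) label $s$};
\end{tikzpicture}
\caption{The label of the shaded cell in the two cases of \eqref{eq:label}.}
\label{fig}
\end{figure}

\begin{lem}\label{lem:cover}
The union of $C_S(s)$ is $V_S(s)$.
\end{lem}
\begin{proof}
A point $p$ in a cell labelled $s$ has $h(p,\theta)=s$ for some $\theta$, so
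it sees $s$. So does every point of $\bar s$.

Conversely, let $p\notin\bar s$ see a point $q\in s$. Then $p$ is off the
line of $s$ and also sees the points of $s$ near $q$, so the step function
$h(p,\cdot)$ takes the value $s$. It is not constant, because $s$ subtends
an angle less than $\pi$. Let $\theta$ be a direction at which its value
changes to $s$. The ray from $p$ in direction $\theta$ meets $s$ and is not
plain. Hence it starts along a segment or first hits an endpoint. Either way
$p$ reaches an endpoint $v$ in direction $\theta$, and the cell of $v$ that
contains $p$ has label $h(p,\theta)=s$.
\end{proof}

To count and find the cells labelled $s$, let $T_s$ be the set of triangles,
over all endpoints, whose base is $s$. By \eqref{eq:label}:
\begin{quote}
$(*)$\quad A cell labelled $s$ is a cell of an endpoint of $s$, or is
opposite a member of $T_s$, or is opposite the first spoke of a member of
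$T_s$.
\end{quote}
We arrange $T_s$ in a forest. Let $\Delta\in T_s$ have first spoke $vw$ with
direction $\theta$, so that $h(v,\theta)=s$.
\begin{enumerate}
\item[(i)] If $w$ is an endpoint of $s$, then $\Delta$ is a root.
\item[(ii)] If $w$ is interior to $s$, then the ray $\overrightarrow{vw}$ is
plain. So the triangle of $v$ preceding $\Delta$ also has base $s$, and we
make it the parent.
\item[(iii)] If $w\notin s$, then the walk defining $h(v,\theta)$ continues
past $w$. So $w$ is an endpoint, $vw$ is an edge of $\VG(S)$, and
$h(w,\theta)=s$. The parent is the triangle of $w$ whose first spoke has
direction $\theta$.
\end{enumerate}
Passing to the parent keeps the apex strictly on the same side of the line
of $s$, so $\theta$ stays in one open half-circle. Rule (ii) decreases
$\theta$, and rule (iii) keeps $\theta$ and brings the apex closer to that
line. Thus there are no cycles.

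\begin{lem}\label{lem:size}
$|T_s|\le 3m_s$ and $|C_S(s)|=O(m_s)$.
\end{lem}
\begin{proof}
Put $s$ on the $x$-axis, and represent the line $x=a+by$ by the point
$(a,b)$. For each $\Delta\in T_s$ above $s$, the lines through its apex and
its interior form an open segment in the $(a,b)$-plane. These open segments
are disjoint: going up such a line from $s$, the first point met on a
segment is the apex, and the line and the apex determine $\Delta$.

The ends of the open segment represent the two sides of $\Delta$ through its
apex. Applying rule (iii) as long as possible shows that the clockwise side
contains an edge of $\EVG(S)$ that touches $s$ from above. By symmetry, so
does the other side. By Euler's formula, disjoint open segments with $N$
distinct ends number at most $3N$. Adding the bounds above and below $s$
gives $|T_s|\le 3m_s$. Each endpoint of $s$ has at most $2m_s$ cells, so
$(*)$ gives the second claim.
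\end{proof}

The construction uses two standard structures. For $n\le k\le n^2$, each is
built in $\Oe(k)$ time and has query time $\Oe(n/\sqrt k)$.
\begin{itemize}
\item \emph{Ray shooting} \cite{as93} returns the first of $n$ segments hit
by a query ray.
\item \emph{Triangle range searching} \cite{csw92,ae99} returns those of $n$
points that lie in a query triangle, as a union of $\Oe(n/\sqrt k)$
precomputed subsets. All the precomputed subsets together have size $\Oe(k)$.
\end{itemize}
When $\EVG(S)$ is given, we take it to be stored with the spokes of each
endpoint in cyclic order, with opposite spokes linked, and with the base of
each triangle.\footnote{The base that follows a spoke is the segment at its
tip or, by \eqref{eq:label}, the base that follows the next spoke straight
ahead. So recording all bases adds $O(m)$ time to building the graph. If no
three endpoints are collinear, they can be read off in $O(1)$ time each and
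need not be recorded.}

\begin{lem}\label{lem:alg}
Computing $C_S(s)$ takes $O(m_s)$ time from $\EVG(S)$, and
$\Oe(n+(m_sn)^{2/3})$ time from $S$ alone.
\end{lem}
\begin{proof}
A \emph{step} takes a spoke, given by $v$ and $\theta$, and returns its tip,
the next spoke of $v$ counterclockwise, and the base $h(v,\theta)$ between
them. Going around the endpoints of $s$ takes $O(m_s)$ steps. This finds
their cells and also the roots of the forest, whose first spokes are
reversals of the spokes just visited. A node has two possible children: the
next triangle at its apex, and the triangle whose first spoke arrives at its
apex in the direction of its own first spoke. Each is found and tested in
$O(1)$ steps. By Lemma~\ref{lem:size}, depth-first search lists $T_s$ in
$O(m_s)$ steps, and $(*)$ and \eqref{eq:label} then yield $C_S(s)$ in
$O(m_s)$ more. With $\EVG(S)$ at hand, a step takes constant time.

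Otherwise, ray shooting gives the tip, and shooting a symbolically perturbed
ray gives $t=h(v,\theta)$. Let $y$ be the point of $t$ in direction $\theta$
from $v$, and let $z$ be the endpoint of $t$ to the left of
$\overrightarrow{vy}$. Let $vu$ be the first edge of $\VG(S)$ at $v$ after
direction $\theta$. The rays strictly between $vy$ and $vu$ are plain and stop
on $t$. Hence $u$ lies in the triangle $vyz$, and its direction is the first
among the endpoints in $vyz\setminus vy$. We find this direction by one range
query: store the convex hull of every precomputed subset, and compute the
tangent from $v$ to each returned hull by binary search. Unless $v$ is a
corner, doing the same for $\theta+\pi$ gives the next prolongation. The
earlier of the two is the next spoke.

Thus $g=O(n^2)$ steps cost $\Oe(k+gn/\sqrt k)$, including preprocessing. This
is $\Oe(n+(gn)^{2/3})$ when $k$ is the value in $[n,n^2]$ nearest to
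$(gn)^{2/3}$. Try $g=1,2,4,\ldots$ until the search finishes.
\end{proof}

\begin{lem}\label{lem:count}
If $p$ is on no segment and lies in $m'_p$ members of $C(S)$, then
$m_p\le m'_p\le 2m_p$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:cover} gives the lower bound. The point $p$ lies in one cell
of each endpoint it sees, and in no other cell. Charge that cell to a segment
with that endpoint, and charge $\bar s$ to $s$ if $p\in\bar s$. Only visible
segments are charged. None is charged more than twice, since a point of
$\bar s\setminus s$ sees only one endpoint of $s$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Remark:}
The count extends to points on segments. Each member of $C_S(s)$ meets
$\bigcup S$ in $O(1)$ intervals, possibly single points. Cut these off and,
by sorting, replace all those from $C_S(s)$ by disjoint intervals with the
same union. Doing so for every $s$ takes $O(m\log n)$ time and leaves $O(m)$
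triangles. By Lemma~\ref{lem:cover}, a point $p\in\bigcup S$ now lies in
exactly $m_p$ of them. No other point is affected.

\section{Applications}\label{sec:apps}

The deterministic data structures follow as in \cite{gm10}, from a standard
consequence of multilevel range searching. It applies to all our triangles,
including the degenerate ones.

\begin{thm}[\cite{ae99,m92}]\label{thm:range}
Consider $N$ sets in the plane, each an intersection of at most four open or
closed halfplanes, and let $N\le k\le N^2$. After $O(kN^\epsilon)$
preprocessing time and space, the sets containing a query point can be
counted in $O(N^{1+\epsilon}/\sqrt k)$ time.
\end{thm}

\subsection{Visibility Testing}

\begin{thm}[{\cite[Theorem 2]{gm10}}]\label{thm:test}
For $s\in S$ and $m_s\le k\le m_s^2$, membership in $V_S(s)$ can be decided
in $\Oe(m_s/\sqrt k)$ time by a structure of size $\Oe(k)$. Building it takes
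$\Oe(k)$ time from $\EVG(S)$, and $\Oe(n+(m_sn)^{2/3}+k)$ time from $S$
alone.
\end{thm}
\begin{proof}
Compute the $N=O(m_s)$ members of $C_S(s)$ by Lemma~\ref{lem:alg}. Apply
Theorem~\ref{thm:range} with the parameter in $[N,N^2]$ nearest to $k$. By
Lemma~\ref{lem:cover}, a point sees $s$ exactly when its count is positive.
\end{proof}

\subsection{Visibility Counting -- Relative Approximation}

\begin{cor}[{\cite[Corollary 1]{gm10}}]\label{cor:relative}
For $0<\alpha<1$, there is a structure with size and construction time
$\Oe(m^{1+\alpha})$ that returns, for any query point $p$, a number in
$[m_p,2m_p]$ in $\Oe(m^{(1-\alpha)/2})$ time.
\end{cor}
\begin{proof}
Compute $\EVG(S)$ and then $C(S)$, adjusted as in the remark. Apply
Theorem~\ref{thm:range} to these $N=O(m)$ triangles with $k=N^{1+\alpha}$,
and use Lemma~\ref{lem:count}.
\end{proof}

\subsection{Visibility Counting -- Absolute Approximation}

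Gudmundsson and Morin also derive two sampling structures from the covering.
These are not part of Theorem~\ref{thm:main}, but cells allow both to be
treated at once by sampling segments. Related sampling schemes appear in
\cite{f08,agj16}.

\begin{thm}\label{thm:sample}
Let $c\ge1$ and $0<\alpha<1$. There are randomized structures $D_1$ and $D_2$
of expected size $\Oe((cm/n)^{1+\alpha})$, with these expected costs:
\[
\begin{array}{c|c|c}
 & \text{construction} & \text{query}\\ \hline
D_1 & \Oe(n+(cm)^{2/3}+(cm/n)^{1+\alpha}) & \Oe(c(m/n)^{(1-\alpha)/2})\\
D_2 & \Oe(cn+(cm/n)^{1+\alpha}) & \Oe((cm/n)^{(1-\alpha)/2})
\end{array}
\]
For each $\delta>0$ and each $p$ on no segment, the answer of $D_j$ lies in
$[m_p-\delta n,\ jm_p+\delta n]$ except with probability at most
$4n^{-\Omega(\delta^2cn/(m_p+\delta n))}$.
\end{thm}
\begin{proof}
Sample each segment independently with probability
$\rho=\min\{1,(c\log n)/n\}$, and compute a family $F_s$ for each sampled $s$.
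For $D_1$ let $F_s=C_S(s)$. Sharing the query structures of
Lemma~\ref{lem:alg} among the sample, this takes
$\Oe(n+(\rho mn)^{2/3})$ expected time. For $D_2$ let $F_s$ consist of
$\bar s$ and the cells of both endpoints of $s$. These come from two
visibility polygons, each computed in $O(n\log n)$ time \cite{so86}.

In both cases $|F_s|=O(m_s)$, so the total size $N$ has mean $O(\rho m)$.
Draw two independent samples and keep the one with smaller $N$. Since
$\min(N_1,N_2)^2\le N_1N_2$, the kept sample has
$\mathrm E[N^{1+\alpha}]=O((\rho m)^{1+\alpha})$. This choice at most doubles
the probability of any event.

Now apply Theorem~\ref{thm:range}. The structure $D_1$ stores each $F_s$
separately, with $k=|F_s|^{1+\alpha}$, and counts the families that cover
$p$. The structure $D_2$ stores them together, with $k=N^{1+\alpha}$, and
counts the triangles that contain $p$. Both return the count divided by
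$\rho$. The query times follow from concavity and $\sum_s m_s=O(m)$. Each
count is a sum of fixed weights $w_s\in\{0,1,2\}$ over the sample, and
$m_p\le\sum_{s\in S}w_s\le jm_p$ by Lemma~\ref{lem:cover} and the proof of
Lemma~\ref{lem:count}. Bernstein's inequality gives the error bound.
\end{proof}

The exponent in \cite[Theorems 3 and 4]{gm10} has $m_p$ in place of
$m_p+\delta n$. The two agree when $\delta n=O(m_p)$, which is the range in
which the form of Chernoff's bound used there is valid. We do not claim that
exponent for larger $\delta$. Our bound for $D_1$ also includes a term $n$ for
reading the input.

\section{Summary and Conclusions}\label{sec:end}

As a viewer turns counterclockwise, each visible piece of a segment begins
in the direction of a visible endpoint. Recording, on the visibility polygon
of that endpoint, which segment begins there gives all the coverings of
Gudmundsson and Morin at once. Grouping the triangles by label solves
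visibility testing, and grouping them by apex gives the factor $2$ for
visibility counting. We have not tried to optimize the constant in
$|C_S(s)|=O(m_s)$, and ours is larger than theirs. The argument depends on
the circular order of directions, so it does not address their question
about visibility counting in three dimensions.

\appendix
\section{The Parameters $m$ and $m_s$}\label{app}

Let $m^0$ and $m^0_s$ be the parameters obtained when the segments are not
counted as edges of $\VG(S)$, and so are not prolonged. Every endpoint inside
$B$ sees another endpoint, since otherwise it would have a triangle with apex
angle $\pi$. Hence $m=m^0+n=O(m^0)$.

The edges counted by $m_s$ but not by $m^0_s$ are $s$ itself, at most two
prolongations of $s$ or adjacent sides of $B$, and some number $r$ of
prolongations of other segments that end in the interior of $s$. Each of these
$r$ segments has two members of $T_s$ at each of its endpoints, one on either
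side of its line. By Lemma~\ref{lem:size}, $4r\le 3m_s$. Therefore
$m_s\le m^0_s+3+\frac34m_s$, that is, $m_s\le 4m^0_s+12$. Our bounds thus hold
with the parameters of \cite{gm10} as well.

\end{document}
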